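\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A short proof of the pyramid formula for toric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soprunov and Soprunova determined the minimum distance of the toric code of a
product of lattice polytopes and of a dilated pyramid over a lattice polytope.
We prove their pyramid formula by writing down one auxiliary polynomial and
counting its nonzero values in two ways. The proof needs no preliminary
estimate, no change of coordinates, and no optimization. Together with the
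classical argument for product codes, it gives a short self-contained treatment
of both formulas, over every finite field and for every admissible dilation.
\end{abstract}

\maketitle

\section*{Introduction}

Toric codes, introduced by Hansen \cite{Ha}, are multivariate analogs of
Reed--Solomon codes. One fixes a lattice polytope $P\subset\R^n$ and evaluates
the polynomials with exponents in $P$ at all points of the torus $(\F_q^*)^n$.
The dimension of the resulting code $\cC_P$ is a count of lattice points
\cite{Ru}. Its minimum distance $d(\cC_P)$ is much harder to find, and exact
values are known only for special polytopes.

Little and Schwarz \cite{LiSchw} treated simplices and boxes. Soprunov and
Soprunova \cite{SoSo} showed that these are instances of two general rules,
$$d(\cC_{P\times Q})=d(\cC_P)\,d(\cC_Q)\qquad\text{and}\qquad
d(\cC_{k\cP(Q)})=(q-1)\,d(\cC_{kQ}),$$
where $\cP(Q)$ is the unit pyramid over $Q$. Soprunov \cite{So} later extended
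both rules to configurations of lattice points. The pyramid formula has been
applied to polytopes of degree one \cite{UmVe}, and its case $k=1$ also follows
from the formula for joins in \cite{DHJM}.

The first rule is a case of a classical fact about product codes, so the
difficulty lies in the second. Its proofs in \cite{SoSo} and \cite{So} have two
stages. One stage bounds the weight of a codeword in terms of the minimum
distance of a horizontal section of the pyramid. The other is a separate
proposition that compares the codes of different sections.

The purpose of this note is to replace both stages by a single double count
(Theorem~\ref{T:pyramid}). Given a polynomial $f(x,t)$ supported in $k\cP(Q)$,
we write down a polynomial $F(x,t)$ that has at least as many zeroes as $f$ on
every vertical line, and that restricts to a nonzero word of $\cC_{kQ}$ on each
of the $q-1$ horizontal hyperplanes. The lower bound for the weight of $f$
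follows at once, and the comparison proposition becomes a corollary.

Counting zeroes on lines by means of a leading coefficient is an old idea. It is
familiar from the Schwartz--Zippel lemma \cite{Sch} and is used in \cite{SoSo}.
Our contribution is the polynomial $F$. In Section~\ref{S:app} we deduce the
explicit distance formula of \cite{SoSo}, and in Section~\ref{S:note} we compare
the argument with the earlier ones. We finish with two examples.

\section{Toric codes}\label{S:toric}

Fix a prime power $q$ and put $K_q^n=[0,q-2]^n$. For a bounded set
$A\subset\R^n$, let $\cL(A)$ be the $\F_q$-span of the monomials $x^m$ with
$m\in A\cap\Z^n$. If $g\in\cL(A)$ and $h\in\cL(B)$, then $gh\in\cL(A+B)$. The
{\it weight} $w(f)$ of a Laurent polynomial $f$ in $n$ variables is the number
of points of $(\F_q^*)^n$ at which $f$ is nonzero.

Suppose that $A$ contains a lattice point and lies in $K_q^n$. The vectors of
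values of the polynomials $f\in\cL(A)$ on $(\F_q^*)^n$ form the {\it toric code}
$\cC_A$. A nonzero $f\in\cL(A)$ has degree less than $q-1$ in each variable, so
we can substitute elements of $\F_q^*$ for the variables, one at a time, while
keeping it nonzero. Thus nonzero polynomials give nonzero codewords, and
$$d(\cC_A)=\min\{w(f)\ |\ 0\neq f\in\cL(A)\}.$$
Multiplication by a monomial preserves weight, so all this applies equally to
lattice translates of $A$.

\section{Main Theorems}\label{S:main}

\subsection{Product of polytopes}

The proof below is the textbook argument for product codes
\cite[Chapter~18]{MS}, included for completeness.

\begin{Th}[{\cite[Theorem 2.1]{SoSo}}]\label{T:product}
For lattice polytopes $P\subseteq K_q^m$ and $Q\subseteq K_q^n$ we have
$$d(\cC_{P\times Q})=d(\cC_P)\,d(\cC_Q).$$
\end{Th}

\begin{proof}
Arrange the values $f(\xi,\eta)$ of a nonzero $f\in\cL(P\times Q)$ in a matrix
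whose columns are words of $\cC_P$ and whose rows are words of $\cC_Q$. Some
column is nonzero, so at least $d(\cC_P)$ rows are nonzero, and each of them has
at least $d(\cC_Q)$ nonzero entries. Hence $w(f)\geq d(\cC_P)\,d(\cC_Q)$.
Equality holds for $f=g(x)h(y)$, where $g\in\cL(P)$ and $h\in\cL(Q)$ have
minimum weight.
\end{proof}

\subsection{Pyramids over polytopes}

For a lattice polytope $Q\subset\R^n$, let $\cP(Q)\subset\R^{n+1}$ be the convex
hull of $Q\times\{0\}$ and $e_{n+1}$. The section of $k\cP(Q)$ at height $i$ is
$(k-i)Q$, so $\cL(k\cP(Q))$ consists of the polynomials
$$f(x,t)=\sum_{i=0}^k f_i(x)\,t^i,\qquad f_i\in\cL((k-i)Q).$$
If $\dim Q\geq1$ and $kQ\subseteq K_q^n$, then two vertices of $kQ$ differ by at
least $k$ in some coordinate. Hence $k\leq q-2$ and
$k\cP(Q)\subseteq K_q^{n+1}$.

\begin{Th}[{\cite[Theorem 2.4]{SoSo}}]\label{T:pyramid}
Let $Q$ be a lattice polytope with $\dim Q\geq1$, and let $k\geq0$ be an integer
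such that $kQ\subseteq K_q^n$. Then
$$d(\cC_{k\cP(Q)})=(q-1)\,d(\cC_{kQ}).$$
\end{Th}

\begin{proof}
Let $f\in\cL(k\cP(Q))$ be nonzero, of degree $l\leq k$ in $t$ and with leading
coefficient $g\in\cL((k-l)Q)$. Take any lattice points $u\neq v$ of $Q$ and any
distinct $a_1,\dots,a_l\in\F_q^*$, and put
\begin{equation}\label{e:F}
F(x,t)=g(x)\prod_{j=1}^l\,(t\,x^u-a_j\,x^v).
\end{equation}

Fix $x=\xi\in(\F_q^*)^n$. If $g(\xi)=0$, then $F(\xi,t)$ vanishes identically.
Otherwise $F(\xi,t)$ has the $l$ distinct roots $a_j\xi^{v-u}\in\F_q^*$, while
$f(\xi,t)$ has degree $l$ and so has at most $l$ roots. Summing over $\xi$ gives
$w(f)\geq w(F)$.

Now fix $t=c\in\F_q^*$. Then $F(x,c)$ is the product of $g$ and $l$ nonzero
binomials from $\cL(Q)$, so it is a nonzero element of $\cL(kQ)$. Summing over
$c$ gives $w(F)\geq(q-1)\,d(\cC_{kQ})$.

Thus $w(f)\geq(q-1)\,d(\cC_{kQ})$. Equality holds when $f$ is a minimum weight
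polynomial of $\cL(kQ)$, regarded as a function of $(x,t)$.
\end{proof}

The inequality on which the original proof rests is now a consequence.

\begin{Cor}[{\cite[Proposition 2.2]{SoSo}}]\label{C:decrease}
For $Q$ and $k$ as in Theorem~\ref{T:pyramid} and $0\leq l\leq k$,
$$(q-1)\,d(\cC_{kQ})\leq(q-1-l)\,d(\cC_{(k-l)Q}).$$
\end{Cor}

\begin{proof}
Take $g\in\cL((k-l)Q)$ of minimum weight, and $u$ and the $a_j$ as above. The
polynomial $g(x)\prod_{j=1}^l(t-a_jx^u)$ lies in $\cL(k\cP(Q))$ and has weight
$(q-1-l)\,w(g)$. Apply Theorem~\ref{T:pyramid}.
\end{proof}

The same double count proves two known variants of the theorem.

\begin{Rem}[Lattice point configurations]\label{R:sets}
Let $S\subseteq K_q^{n+1}\cap\Z^{n+1}$ have layers
$S_l=\{m\ |\ (m,l)\in S\}$, with $S_0\neq\varnothing$. Suppose there are
$u\neq v$ in $\Z^n$ such that, for every $l$, the set
$$S_l+\{ju+(l-j)v\ |\ 0\leq j\leq l\}$$
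lies in a lattice translate of $S_0$. Then $d(\cC_S)=(q-1)\,d(\cC_{S_0})$.
Indeed, for $0\neq f\in\cL(S)$ the leading coefficient $g$ lies in $\cL(S_l)$,
so each $F(x,c)$ is a monomial times a nonzero element of $\cL(S_0)$. The rest
of the proof is unchanged. This contains \cite[Theorem 3.5]{So}, where the
segment $[u,v]$ is assumed primitive and each $S_l+\{u,v\}$, $l\geq1$, is assumed
to lie in a lattice translate of $S_{l-1}$.
\end{Rem}

\begin{Rem}[Double pyramids]\label{R:double}
Suppose that $Q$ contains the origin and three distinct lattice points $u$,
$u+z$, $u+2z$, and that a lattice translate of $kQ$ lies in $K_q^n$. Then
$2k\leq q-2$. Let $D$ be the convex hull of $Q\times\{0\}$ and $\pm e_{n+1}$.
We claim that
$$d(\cC_{kD})=(q-1)\,d(\cC_{kQ}).$$
This is \cite[Remark 2.6]{SoSo}, with the necessary hypothesis $0\in Q$ made
explicit.

Since $0\in Q$, a nonzero $f\in\cL(kD)$ has the form $\sum_{|i|\leq k}f_i(x)t^i$
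with $f_i\in\cL((k-|i|)Q)$. Let $g=f_i$ be a nonzero coefficient with $l=|i|$
maximal, take distinct $a_1,\dots,a_{2l}\in\F_q^*$, and put
$$F(x,t)=g(x)\prod_{j=1}^{l}x^{u}\,(t\,x^z-a_j)(t\,x^z-a_{l+j}).$$
If $g(\xi)\neq0$, then $t^lf(\xi,t)$ is a nonzero polynomial of degree at most
$2l$, while $F(\xi,t)$ has $2l$ roots in $\F_q^*$. Each $F(x,c)$ is again a
nonzero element of $\cL(kQ)$. Hence $w(f)\geq w(F)\geq(q-1)\,d(\cC_{kQ})$, with
equality for the same $f$ as before.
\end{Rem}

\section{Application}\label{S:app}

Let $\{1,\dots,n\}=I\sqcup J$ with $1\in I$, and fix positive integers $a_i$ for
$i\in I$ and $k_i$ for $i\in J$. Define $P_1=[0,a_1]$ and, for $i>1$,
$$P_i=\begin{cases}P_{i-1}\times[0,a_i],&\text{if } i\in I,\\
k_i\,\cP(P_{i-1}),&\text{if } i\in J.\end{cases}$$
The case $k=1$ of the next statement is \cite[Theorem 3.1]{SoSo}. Carrying the
dilation factor along shortens the induction.

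\begin{Th}\label{T:mix}
If $k$ is a positive integer and $kP_n\subseteq K_q^n$, then
$$d(\cC_{kP_n})=(q-1)^{|J|}\prod_{i\in I}
\Big(q-1-k\,a_i\prod_{j\in J,\ j>i}k_j\Big).$$
\end{Th}

\begin{proof}
We use induction on $n$, for all $k$ at once. A nonzero polynomial of degree at
most $a\leq q-2$ has at most $a$ roots in $\F_q^*$, and this bound is attained.
So $d(\cC_{[0,a]})=q-1-a$, which settles $n=1$. For $n>1$,
Theorems~\ref{T:product} and~\ref{T:pyramid} give
$$d(\cC_{kP_n})=\begin{cases}
(q-1-ka_n)\,d(\cC_{kP_{n-1}}),&\text{if } n\in I,\\
(q-1)\,d(\cC_{kk_nP_{n-1}}),&\text{if } n\in J.\end{cases}$$
In each case the dilate of $P_{n-1}$ on the right is the base of $kP_n$, so it
lies in $K_q^{n-1}$. The induction hypothesis now gives the formula.
\end{proof}

For $I=\{1\}$ with $a_1$ and all $k_j$ equal to $1$, and for $J=\varnothing$,
these are the formulas of \cite{LiSchw} for simplices and for boxes.

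\section{A note on the earlier proofs}\label{S:note}

The proofs of the pyramid formula in \cite{SoSo} and \cite{So} first count
zeroes on vertical lines to obtain $w(f)\geq(q-1-l)\,d(\cC_{(k-l)Q})$. They
finish with the inequality of Corollary~\ref{C:decrease}, which is proved
separately (\cite[Proposition 2.2]{SoSo}, \cite[Proposition 3.4]{So}) in four
steps.
\begin{enumerate}
\item A primitive segment of $Q$ is moved onto a coordinate axis, using the
invariance of toric codes under unimodular transformations.
\item A minimum weight polynomial of $\cL((k-l)Q)$ is multiplied by $l$ linear
factors, and the zeroes of the product are counted by inclusion-exclusion.
\item The $q-1$ hyperplanes orthogonal to that axis are ordered by the number of
zeroes they contain, and the factors are chosen from the first $l$ of them.
\item The average over the chosen hyperplanes is compared with the average over
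all of them, and the result is converted back to minimum distances.
\end{enumerate}

The idea of multiplying by $l$ binomials comes from step (2). What is new in
\eqref{e:F} is that the binomials contain the vertical variable $t$ itself. They
then have exactly $l$ roots on every vertical line, so $F$ can be compared
directly with $f$. The averaging is done by the sum over $t$, which is already
part of the definition of weight. As a result $u$, $v$ and the $a_j$ may be
arbitrary, none of the four computations has to be carried out, and the codes of
the smaller dilates of $Q$ never appear.

\section{Examples}\label{S:ex}

\begin{Ex}
This example shows why we slice $F$ rather than $f$. Let $q\geq4$, $Q=[0,1]$,
$k=2$, and $f=(t-1)(t-x)$. The restriction of $f$ to $t=1$ is zero, so the
minimum distance of $\cC_{2Q}$ says nothing about it. With $u=1$ and $v=0$ we get
$$F=(tx-a_1)(tx-a_2),$$
and each of the $q-1$ horizontal restrictions of $F$ has weight
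$q-3=d(\cC_{2Q})$. Accordingly, $w(f)=(q-2)^2\geq(q-1)(q-3)=w(F)$. Note that $F$
does not lie in $\cL(2\cP(Q))$. The proof only requires its horizontal
restrictions to be codewords.
\end{Ex}

\begin{Ex}
The double count uses the hypothesis $\dim Q\geq1$ through the condition
$u\neq v$, which keeps the binomials $c\,x^u-a_jx^v$ nonzero. The hypothesis
cannot be dropped. For $Q=\{0\}\subset\R^n$ and $1\leq k\leq q-2$, the polytope
$k\cP(Q)$ is a segment of length $k$, and
$$d(\cC_{k\cP(Q)})=(q-1)^n(q-1-k)<(q-1)^{n+1}=(q-1)\,d(\cC_{kQ}).$$
\end{Ex}

\end{document}
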